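# Four generators suffice for a homotopy unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard cofibrant resolution of the unital associative operad adds infinitely many generators to $A_\infty$, and their number grows exponentially with the degree. We show that four generators, of degrees $0,0,1,1$, suffice over every commutative ring, and that four is the minimum. We also determine which finite presentations of the unit need no higher homotopies. For the bimodule of morphisms, two extra generators are necessary and sufficient. This implies Lyubashenko's conjecture that every unital $A_\infty$-morphism admits a homotopy unital structure. The four-generator resolution also exists in topological spaces.

## 1. Introduction

Throughout, $k$ is a nonzero commutative ring and operads are non-symmetric dg operads over $k$. Gradings are homological. Operations act on the left with the Koszul sign rule, which is the mirror image of the convention in [L1].

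The unital associative operad has $uAs(n)=k\mu_n$ for $n\ge0$, and $As$ is its part of positive arity. The operad $A_\infty$ is freely generated by operations $m_n$ of degree $n-2$, for $n\geq 2$. The projection $A_\infty\to As$ is a homotopy equivalence in each arity.

A *cell extension* $P\langle X\rangle$ of an operad or bimodule $P$ freely adjoins a well-ordered set $X$ of generators, such that each $dy$ involves only $P$ and earlier generators. It is *connective* if all generators have degree $\ge0$.

A **model** is a cell extension $Q=A_\infty\langle X\rangle$ with a quasi-isomorphism $p:Q\to uAs$ extending $A_\infty\to As$. Every model is a cofibrant replacement of $uAs$. The set $X$ lists the data that make up a fully coherent unit in an $A_\infty$-algebra.

### Previous results

Lyubashenko [L1] proved that the operad $A_\infty^{hu}$ of homotopy unital $A_\infty$-algebras of Fukaya–Oh–Ohta–Ono [FOOO] is a model. He also constructed a resolution $F_1^{hu}$ of the bimodule of unital morphisms. Both add infinitely many generators to their non-unital counterparts. Hirsh and Millès [HM] obtained a resolution with the same generators by curved Koszul duality. Muro and Tonks [MT] realized $A_\infty^{hu}$ as the cellular chains on their unital associahedra.

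It is also known that unitality is homotopically a property rather than a structure. This is due, in different forms, to Lyubashenko–Manzyuk [LM], Lurie [Lu, §5.4.3] and Muro [M1]. Muro [M2] further showed that forgetting the unit is a finitely presented map of moduli stacks of algebra structures on a perfect object. These results do not exhibit a model with $X$ finite, and I know of no such model in the literature.

The guiding idea below is that a unit is a cancellable idempotent. It goes back to Saavedra [Sa] and was developed by Kock [Ko], by Joyal–Kock [JK], and in type theory by Kraus [Kr].

### New results

**Theorem A.** Let $U=A_\infty\langle e,g,u,h\rangle$ be defined as follows, where $T=m_2(m_2(e,\mathrm{id}),e)$.

| generator | arity | degree | differential | image in $uAs$ |
|---|---|---|---|---|
| $e$ | 0 | 0 | $0$ | $\mu_0$ |
| $g$ | 1 | 0 | $0$ | $\mathrm{id}$ |
| $u$ | 0 | 1 | $m_2(e,e)-e$ | $0$ |
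| $h$ | 1 | 1 | $g\circ T-\mathrm{id}$ | $0$ |

Then $U$ is a model, and $U(n)\to uAs(n)$ is a homotopy equivalence for every $n$.

The total numbers of generators compare as follows. The middle row is the Fibonacci sequence.

| degree | 0 | 1 | 2 | 3 | 4 | 5 | … |
|---|---|---|---|---|---|---|---|
| $A_\infty$ | 1 | 1 | 1 | 1 | 1 | 1 | … |
| $A_\infty^{hu}$ | 2 | 3 | 5 | 8 | 13 | 21 | … |
| $U$ | 3 | 3 | 1 | 1 | 1 | 1 | … |

**Theorem B (optimality).** In every model, connective or not, $X$ contains a nullary generator and a unary generator of degree 1. If $X$ is finite, then in each arity it has equally many generators of even and of odd degree. In particular, $|X|\ge4$ for every model.

**Theorem C (coherent presentations).** Take any presentation of $uAs$ over $As$ by a finite set $X_0$ of degree 0 generators and a finite set $X_1$ of relations. Lift the relations to $A_\infty\langle X_0\rangle$, and kill each lift by one generator of degree 1. The result is a model if and only if, in each arity, the number of relations equals the number of generators.

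The usual presentation $ex=x=xe$ fails this test, which explains why it needs higher homotopies.

For a model $Q$, let $F_Q$ be the $Q$-bimodule that governs $A_\infty$-morphisms between $Q$-algebras. It is freely generated by elements $f_n$ of arity $n\ge1$ and degree $n-1$. It maps to $uAs$ by $f_1\mapsto\mu_1$.

**Theorem D (morphisms).** Let $Q$ be a connective model, for example $U$ or $A_\infty^{hu}$, and let $e\in Q(0)_0$ lift $\mu_0$. Let $G=F_Q\langle c,c'\rangle$, where $c,c'$ are nullary of degrees $0,1$ and
$$dc=0,\qquad dc'=m_2(c,f_1(e))-e .$$
Then the map $G\to uAs$ with $c\mapsto\mu_0$ is a homotopy equivalence in each arity. No cell extension of $F_Q$ by fewer than two generators extends $F_Q\to uAs$ to a quasi-isomorphism.

In the formula for $dc'$, the last $e$ is the unit of the target algebra.

An $A_\infty$-morphism $f:A\to B$ is called *unital* if $f_1(e_A)-e_B$ is a boundary. The following statement is conjectured in [L1, §2].

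**Corollary E.** Let $A$ and $B$ be $A_\infty$-algebras with arbitrary given homotopy unital structures. Every unital $A_\infty$-morphism $A\to B$ admits a homotopy unital structure with respect to them.

Related results up to homotopy are due to Lurie [Lu] and Tanaka [Ta]. Corollary E leaves all the components $f_n$ unchanged and needs no projectivity assumption.

Finally, let $K$ be Stasheff's topological operad of associahedra, with $K(0)=\varnothing$. Form $\mathcal U$ by freely attaching to $K$ two points $e,g$ of arities $0,1$, a path $u$ from $m_2(e,e)$ to $e$, and a path $h$ from $g\circ T$ to $\mathrm{id}$.

**Theorem F.** Every space $\mathcal U(n)$ is contractible.

The method is to sum an operad over all arities and view the result as a tensor algebra. A form of Nakayama's lemma (§2) then reduces its homology to a small linear complex (§3).

## 2. A lemma on tensor algebras

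In this section, algebras carry a second grading by *arity* $\ge0$, which is preserved by differentials and algebra morphisms. The variable of $k[x]$ has degree 0 and arity 1. We fix the following data.

- A unital dg algebra $R$ that is the tensor algebra on a free graded module $W$. We assume that $W$ has a well-ordered homogeneous basis such that the differential of each basis element is a polynomial in earlier ones.
- A morphism $p:R\to k[x]$, and a basis element $\xi$ with $d\xi=0$ and $p(\xi)=x$.
- A cycle $e\in R$ of degree and arity 0, with $p(e)=1$, whose class is a central idempotent of $H(R)$.

Let $\varepsilon:R\to k$ be $p$ followed by $x\mapsto0$, and put $I=\ker\varepsilon$. Define $\delta:R\to W$ by $\delta(1)=0$ and
$$\delta(w_1\cdots w_r)=\sum_j\Big(\prod_{l\ne j}\varepsilon(w_l)\Big)w_j .$$
This map identifies $I/I^2$ with $W$, so $W$ acquires the differential $\partial w=\delta(dw)$. Put $W'=W/k\xi$.

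**Lemma 1.**

(a) If $p:eH(R)\to k[x]$ is an isomorphism, then $W'$ is acyclic.

(b) Suppose that $R$ lies in degrees $\geq 0$ and that $p:eH_0(R)\to k[x]$ is an isomorphism. If $H_j(W')=0$ for all $j\le n$, then $eH_j(R)=0$ for $0<j\le n$.

*Proof.* As a graded left $R$-module, $I$ is free on the elements $w-\varepsilon(w)$, where $w$ runs over the basis of $W$. Hence $N=I/R\xi$ is a semi-free dg module with $k\otimes_RN=W'$. There is an exact sequence
$$0\to R\xrightarrow{\ \cdot\xi\ }I\to N\to0. \tag{1}$$
Its homology sequence remains exact after multiplication by the idempotent $e$. Also $H(I)=\ker(H(R)\to k)$, since $R=k\oplus I$ as complexes.

Let $M$ be the colimit of $R\to R\to\cdots$ along left multiplication by $e$. It is a right dg $R$-module, and
$$H(M)=eH(R),\qquad H(M\otimes_RN)=eH(N).$$
Let $C=k[x]\otimes_RN$. This is a complex of free $k[x]$-modules, with an exact sequence
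$$0\to C\xrightarrow{\ x\ }C\to W'\to0. \tag{2}$$

(a) The map $eH(R)\to eH(I)$ induced by (1) is the isomorphism $k[x]\to xk[x]$. Thus $eH(N)=0$. The map $p$ induces a quasi-isomorphism $M\to k[x]$ of right $R$-modules. Since $N$ is semi-free, $H(C)=H(M\otimes_RN)=0$. By (2), $W'$ is acyclic.

(b) By (2), multiplication by $x$ is surjective on $H_j(C)$ for $j\le n$. It raises arity, so these groups vanish. As $C$ is a non-negative complex of free $k[x]$-modules, it is split exact in degrees $\le n$.

Filter $M\otimes_RN$ by the degree of the basis elements of $N$. Because $e$ is central in homology, $H_0(R)$ acts on $H(M)$ through $eH_0(R)=k[x]$. The resulting first-quadrant spectral sequence therefore has
$$E^2_{a,b}=H_a\big(H_b(M)\otimes_{k[x]}C\big),$$
which is zero for $a\le n$. Hence $eH_j(N)=0$ for $j\le n$.

For $0<j\le n$, sequence (1) now shows that right multiplication by $\xi$ maps $eH_j(R)$ onto $eH_j(I)=eH_j(R)$. It raises arity, so $eH_j(R)=0$. ∎

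## 3. A criterion for being a model

Let $Q=A_\infty\langle X\rangle$ be any cell extension, with a morphism $p:Q\to uAs$ extending $A_\infty\to As$.

### 3.1. Making the product associative

Let $V=As\langle X\rangle$ be the quotient of $Q$ by the dg ideal generated by the $m_n$ with $n\ge3$. The map $p$ factors through $V$.

**Lemma 2.** The map $Q\to V$ is a quasi-isomorphism.

*Proof.* Give each $m_n$ weight 0. Recursively, give each $y\in X$ a positive integer weight exceeding the total weight of every monomial of $dy$. Weight defines increasing, exhaustive filtrations of $Q$ and $V$ starting at 0.

In the associated graded operads, $dX=0$. Group the adjacent $m$-vertices in each tree. Then $\operatorname{gr}Q\to\operatorname{gr}V$ is a direct sum of shifts of finite tensor products of the homotopy equivalences $A_\infty(j)\to As(j)$. The lemma follows. ∎

For $a\in V(n)$, define $\bar a\in k$ by $p(a)=\bar a\mu_n$. In $V$, replace each generator $y$ of arity $n>0$ by $y-\bar y\mu_n$. This changes no arity or degree, and it lets us assume that
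$$p(y)=0\quad\text{for every }y\in X\text{ of positive arity.} \tag{3}$$
Assign weights to these generators as above. The differential of $V$ then strictly lowers weight.

### 3.2. Linearization

Write $V$ also for $\bigoplus_nV(n)$. This is a non-unital dg algebra under $ab=\mu_2(a,b)$. Write $x=\mathrm{id}\in V(1)$. In the same way $\bigoplus_n uAs(n)=k[x]$, with $\mu_n=x^n$.

The tree monomials form a basis of $V$. Each is uniquely a product $a_1\cdots a_r$ with $r\ge1$, where each factor is either $x$ or of the form $z(b_1,\dots,b_s)$, with $z\in X$ and the $b_i$ monomials. Hence the unitalization $R=k\oplus V$ is the tensor algebra on
$$W=kx\ \oplus\ \bigoplus_{y\in X}y\otimes V^{\otimes\operatorname{ar}y}.$$
A well-ordering of the monomial basis of $W$ that refines weight is as required in §2. We take $\xi=x$ and extend $p$ unitally to $R\to k[x]$.

Let $t=a_1\cdots a_r$ be a monomial of arity $n$, and let $a_j=z(b_1,\dots,b_s)$ be a factor other than $x$. Let $\alpha$ and $\beta$ be the total arities of the factors to its left and right. Put $z_{t,j}=z$ and
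$$\varphi_{t,j}=\Big(\prod_{l\ne j}\bar a_l\Big)\,\varepsilon^{\otimes\alpha}\otimes b_1\otimes\dots\otimes b_s\otimes\varepsilon^{\otimes\beta}\ :\ V^{\otimes n}\to V^{\otimes s},$$
where the $b_i$ act by operadic composition.

**Lemma 3.** If $dy=\sum_tc_t\,t$, then the differential of $W'=\bigoplus_y y\otimes V^{\otimes\operatorname{ar}y}$ is
$$\partial(y\otimes v)=(-1)^{|y|}y\otimes dv+\sum_tc_t\sum_{j:\,a_j\ne x}z_{t,j}\otimes\varphi_{t,j}(v). \tag{4}$$

*Proof.* Let $v=v_1\otimes\dots\otimes v_n$. Apply $\delta$ to $d(y(v))=(dy)(v)+(-1)^{|y|}y(dv)$, and use
$$\varepsilon(a(w_1,\dots,w_q))=\bar a\,\varepsilon(w_1)\cdots\varepsilon(w_q).$$
The factors $a_j\neq x$ give the sum in (4). No further signs occur, since $p$ and $\varepsilon$ vanish outside degree 0.

A factor $a_j=x$ at the $i$-th input of $t$ contributes $c_t\bar t\,\delta(v_i)\prod_{l\ne i}\varepsilon(v_l)$. If $\bar t\ne0$, then by (3) $t$ contains no element of $X$ of positive arity, so every input of $t$ is such a factor. These contributions therefore add up to
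$$\Big(\sum_tc_t\bar t\Big)\sum_i\delta(v_i)\prod_{l\ne i}\varepsilon(v_l).$$
This is zero because $p(dy)=0$. ∎

Applying $p$ to every tensor factor $V$ gives a quotient complex of $W'$. We call it the **Jacobian complex**:
$$J=\bigoplus_{y\in X}y\otimes k[x]^{\otimes\operatorname{ar}y}.$$
Its differential is the double sum in (4), with each $b_i$ replaced by $p(b_i)$.

### 3.3. The criterion

**Proposition 4.**

(a) If $p$ is a quasi-isomorphism, then $J$ is acyclic.

(b) Suppose that $Q$ is connective and $H_0(p)$ is an isomorphism. Then $H_0(J)=0$. If moreover $J$ is acyclic, then $p$ is a quasi-isomorphism.

*Proof.* By Lemma 2 we may work with $V$. In both parts $H_0(V)=uAs$. Choose a cycle $e\in V(0)_0$ lifting $\mu_0$. The operations $ex$ and $xe$ are homologous to $x$ in $V(1)$, so left and right multiplication by $e$ are homotopic to the identity of $V$. Thus $[e]$ is a central idempotent of $H(R)=k\oplus H(V)$, and $eH(R)=H(V)$. We are in the situation of §2.

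(a) By Lemma 1(a), $W'$ is acyclic. Since $d$ lowers weight, $V$ is a semi-free complex of $k$-modules. So $V\to k[x]$ is a homotopy equivalence, and so are its tensor powers. Filtering by the well-ordering of $X$ shows that $W'\to J$ is a quasi-isomorphism.

(b) We proceed in four steps.

*Step 1: $H_0(J)=0$.* We have $H_0(R)\cong k\times k[x]$, and the kernel of $\varepsilon$ on this algebra is $\bar I=k\times xk[x]$. Since $R$ lies in degrees $\geq 0$,
$$H_0(W)=H_0(I/I^2)=\bar I/\bar I^2=kx .$$
Hence $H_0(W')=0$, and its quotient $H_0(J)$ vanishes too.

*Step 2: a spectral sequence.* Filter $W'$ by $|y|$. By (4) we obtain a first-quadrant spectral sequence
$$E^1_{a,b}=\bigoplus_{|y|=a}y\otimes H_b(V^{\otimes\operatorname{ar}y})\ \Longrightarrow\ H_{a+b}(W').$$
The differential $d^1$ consists of those terms of the double sum in (4) in which all $b_i$ have degree 0. The row $b=0$ is $J$.

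In the homotopy category of complexes, $V$ is a monoid with unit $e$ and augmentation $\varepsilon$. Its bar construction $[n]\mapsto V^{\otimes n}$ is a simplicial object in that category. A monotone map $\theta:[s]\to[n]$ acts by
$$\theta^*=\varepsilon^{\otimes\theta(0)}\otimes\mu_{\theta(1)-\theta(0)}\otimes\dots\otimes\mu_{\theta(s)-\theta(s-1)}\otimes\varepsilon^{\otimes(n-\theta(s))},$$
where $\mu_0$ means $e$. So $[n]\mapsto H_b(V^{\otimes n})$ is a simplicial $k$-module for each $b$.

An operation $b_i\in V(n_i)_0$ is homologous to $\bar b_i\mu_{n_i}$. Consequently $d^1:E^1_{1,b}\to E^1_{0,b}$ is given by a matrix of linear combinations of simplicial operators, and this matrix is independent of $b$. The same matrix defines, for every simplicial $k$-module $S$, a natural map
$$D_S:\bigoplus_{|y|=1}S_{\operatorname{ar}y}\longrightarrow\bigoplus_{|z|=0}S_{\operatorname{ar}z}.$$

*Step 3: $D_S$ is surjective for every $S$.* The source and target of $D_S$ are exact functors of $S$ that preserve direct sums. Hence the class of $S$ for which $D_S$ is surjective is closed under sums, quotients and extensions.

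By Step 1, this class contains the bar construction $B_n=k[x]^{\otimes n}$. It therefore contains the summand $B(s)$ of arity $s$, for each $s\geq 0$. The monomials of $B(s)_n$ correspond to the monotone maps $f:[n]\to[s]$ with $f(0)=0$ and $f(n)=s$, the exponents being $f(i)-f(i-1)$. The operator $\theta^*$ sends $f$ to $f\theta$ if $f\theta$ again has endpoints $0$ and $s$, and to zero otherwise.

Filter the representable module $k[\Delta^w]$ by the value of $f(n)-f(0)$ on simplices $f:[n]\to[w]$. The $s$-th quotient is a sum of $w-s+1$ copies of $B(s)$. So the class contains every $k[\Delta^w]$. Every simplicial module is a quotient of a sum of these, which proves the claim. In particular,
$$E^2_{0,b}=0\quad\text{for all }b. \tag{5}$$

*Step 4: induction on the degree.* Assume that $J$ is acyclic. Let $n\ge1$, and suppose that $H_j(V)=0$ for $0<j<n$.

The complex $V$ is non-negative and degreewise free, and $H_0(V)$ is free. So $V$ is homotopy equivalent to the sum of $k[x]$ and a complex in degrees $\ge n$. It follows that $H_b(V^{\otimes s})=0$ for all $s$ and $0<b<n$.

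Together with the acyclicity of $J$, this gives $E^2_{a,b}=0$ for all $b<n$. By (5), $H_j(W')=0$ for $j\le n$. Lemma 1(b) gives $H_n(V)=0$, which completes the induction. ∎

## 4. Proofs of Theorems A, B and C

The rank of the arity $n$ part of $k[x]^{\otimes a}$ is the coefficient of $t^n$ in $(1-t)^{-a}$. In particular, if $X$ is finite, then each arity component of $J$ is a bounded complex of free modules of finite rank.

**Proof of Theorem B.** Without a nullary generator we would have $Q(0)=0$.

Suppose there is no unary generator of degree 1. Then $\mathrm{id}$ does not occur as a monomial in the differential of any generator. Killing all generators, including the $m_n$, therefore defines a dg operad map from $Q$ to the trivial operad $k\cdot\mathrm{id}$. On homology this gives an operad map $uAs\to k\cdot\mathrm{id}$. No such map exists, because $\mathrm{id}=\mu_2(\mu_0,\mathrm{id})$ would go to zero.

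Now let $X$ be finite. By Proposition 4(a), each arity component of $J$ has Euler characteristic zero. Thus
$$\sum_{y\in X}(-1)^{|y|}(1-t)^{-\operatorname{ar}y}=0 .$$
The series $(1-t)^{-a}$, $a\ge0$, are linearly independent over $\mathbb Z$. So $\sum_{\operatorname{ar}y=a}(-1)^{|y|}=0$ for every $a$. In particular, $X$ has at least two nullary and two unary elements. ∎

**Proof of Theorem C.** Necessity follows from Theorem B.

Conversely, suppose the numbers agree in each arity. By construction $H_0(p)$ is an isomorphism, and $J$ is a two-term complex $J_1\to J_0$. This map is surjective by Proposition 4(b). In each arity it is a surjection between free modules of the same finite rank over a commutative ring, so it is bijective. Thus $J$ is acyclic, and Proposition 4(b) shows that $p$ is a quasi-isomorphism. ∎

**Proof of Theorem A.** The operad $H_0(U)$ is generated over $As$ by $e$ and $g$, with the relations $ee=e$ and $g\circ T=\mathrm{id}$, where $T=exe$. The first relation gives $T\circ T=T$. Therefore
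$$T=(g\circ T)\circ T=g\circ T=\mathrm{id},$$
and so $g=\mathrm{id}$. Moreover $ex=e(exe)=exe=x$, and likewise $xe=x$.

Conversely, the relations $ex=x=xe$ and $g=\mathrm{id}$ imply the two defining relations. Hence $H_0(U)=uAs$.

This presentation has one generator and one relation in each of the arities 0 and 1. By Theorem C, $U$ is a model. Finally, a quasi-isomorphism between non-negative complexes of free modules is a homotopy equivalence. ∎

As a direct check, put $\tilde g=g-\mathrm{id}$, as required by (3). The Jacobian complex of $U$ is then
$$\partial u=e,\qquad\partial(h\otimes a)=\tilde g\otimes a+2\varepsilon(a)e\qquad(a\in k[x]),$$
which is visibly acyclic over any ring.

**Remark.** All nullary generators of $A_\infty^{hu}$ have even degree. By Theorem B, no model can be obtained by adding only finitely many of the standard generators of $A_\infty^{hu}$ to $A_\infty$.

## 5. Morphisms

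The free $Q$-bimodule on a graded set $Z$ is $Q\circ kZ\circ Q$. Here the left copy of $Q$ acts on outputs and the right copy on inputs.

**Proof of Theorem D.** First consider any cell extension $G=F_Q\langle Y\rangle$, with a map $p:G\to uAs$ extending the given one. Put $Z=\{f_n\}_{n\geq1}\sqcup Y$. Extending scalars on both sides gives
$$G\longrightarrow R:=uAs\circ kZ\circ uAs .$$
This map is a quasi-isomorphism. To see this, filter by weights on $Z$ as in Lemma 2. The associated graded map is a sum of shifts of finite tensor products of the homotopy equivalences $Q(j)\to uAs(j)$.

Summed over all arities, $R$ is the unital tensor algebra on
$$W=\bigoplus_{z\in Z}z\otimes k[x]^{\otimes\operatorname{ar}z}.$$
Its differential lowers weight. So §2 applies, with $\xi=f_1(x)$ and with $1$ as the central idempotent.

For $a_1,\dots,a_n\in k[x]$, the $A_\infty$-morphism equation in $R$ reads
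$$df_n(a_1,\dots,a_n)=\sum_{i=1}^{n-1}(-1)^{i-1}\Big(f_{n-1}(\dots,a_ia_{i+1},\dots)-f_i(a_1,\dots,a_i)\,f_{n-i}(a_{i+1},\dots,a_n)\Big).$$
We have $\varepsilon(f_1(a))=a(0)$, and $\varepsilon(f_n(\cdots))=0$ for $n>1$. Applying $\delta$, we see that
$$W_f=\bigoplus_{n\ge1}f_n\otimes k[x]^{\otimes n}$$
is a subcomplex of $W$. Up to a shift and an overall sign, it is the part $n\geq1$ of the unnormalized bar complex $B$ of the augmented algebra $k[x]$. The bar differential $B_1\to B_0$ is zero, so
$$H(W_f)=\bigoplus_{n\ge1}\operatorname{Tor}_n^{k[x]}(k,k)=k\,\xi .$$
Consequently
$$H(W')\cong H(W/W_f),\qquad W/W_f=\bigoplus_{y\in Y}y\otimes k[x]^{\otimes\operatorname{ar}y}. \tag{6}$$

*Two generators suffice.* Let $Y=\{c,c'\}$ be as in the theorem. The algebra $H_0(R)$ is generated by $c$ and the $f_1(a)$, which are linear in $a$, with the relations
$$f_1(ab)=f_1(a)f_1(b),\qquad c\,f_1(1)=1 .$$
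The idempotent $f_1(1)$ has a left inverse, so $f_1(1)=1$ and $c=1$. Thus $p:H_0(R)\to k[x]$ is an isomorphism.

In $W/W_f$ we have $\partial c'=c$. By (6), $W'$ is acyclic, and Lemma 1(b) gives $H(R)=k[x]$. So $G\to uAs$ is a quasi-isomorphism of non-negative complexes of free modules, hence a homotopy equivalence in each arity.

*Two generators are necessary.* If $Y=\varnothing$, the arity 0 part of $H_0(R)$ is $k[t]/(t^2-t)$, which has rank 2. If $|Y|=1$, then $W/W_f$ is nonzero and concentrated in one degree. By (6) and Lemma 1(a), $p$ is then not a quasi-isomorphism. ∎

**Proof of Corollary E.** Take $Q=A_\infty^{hu}$, with $e$ its homotopy unit. We use the following facts from [L1, §2].

- The graded $Q$-bimodule $F_1^{hu}$ is free on a set of generators of degrees $\ge0$ that includes the $f_n$, with their usual differentials. Thus it is a connective cell extension of $F_Q$.
- The map $F_Q\to uAs$ extends to $F_1^{hu}$.
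- A homotopy unital structure on $f$ is the same as an extension to $F_1^{hu}$ of the bimodule map $F_Q\to\mathcal Hom(A,B)$ defined by $f$. Here $\mathcal Hom(A,B)(n)=\operatorname{Hom}(A^{\otimes n},B)$.

By Theorem D, $G\to uAs$ is surjective with acyclic kernel. Hence $F_1^{hu}\to uAs$ lifts, one generator at a time in order of degree, to a bimodule map $\Phi:F_1^{hu}\to G$ that is the identity on $F_Q$.

Let $f$ be unital. Then $m_2(e_B,f_1(e_A))$ is homologous to $m_2(e_B,e_B)$, hence to $e_B$. Choose $b\in B_1$ with
$$db=m_2(e_B,f_1(e_A))-e_B .$$
The assignments $c\mapsto e_B$ and $c'\mapsto b$ extend $F_Q\to\mathcal Hom(A,B)$ to $G$. Composing with $\Phi$ gives the required extension to $F_1^{hu}$. ∎

## 6. The topological operad

We use Saavedra's description of units together with Mac Lane's coherence theorem, in the following form [EGNO, §§2.1, 2.2, 2.9].

> Let a category have a tensor product with an associator satisfying the pentagon axiom. Let $u:e\otimes e\to e$ be an isomorphism, and suppose that $e\otimes-$ and $-\otimes e$ are equivalences. Then there are unit constraints $l,r$ with $l_e=r_e=u$ that make the category monoidal. Every formal diagram of associativity and unit constraints commutes.

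**Proof of Theorem F.** The space $\mathcal U(n)$ is a CW complex with one cell for each tree monomial of $U(n)$. This cell is the product of the cells labelling the vertices of the tree. The cellular chain operad of $K$ is $A_\infty$, so with suitable orientations that of $\mathcal U$ is $U$ over $\mathbb Z$. By Theorem A, each $\mathcal U(n)$ has the integral homology of a point. By the Hurewicz and Whitehead theorems, it remains to prove that it is simply connected.

Let $\mathcal C$ be the fundamental groupoid of $\coprod_n\mathcal U(n)$, with the 0-cells as objects. These objects are the words built from $x=\mathrm{id}$ and $e$ using $g$ and $\otimes=m_2$. The cells $m_3$ and $m_4$ give an associator satisfying the pentagon axiom. The cell $g$ gives an endofunctor, $u$ gives an isomorphism $e\otimes e\to e$, and $h$ gives a natural isomorphism $gT\to\mathrm{Id}$, where $Ts=(e\otimes s)\otimes e$.

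The associator and $u$ give $TT\cong T$. Hence
$$T\cong gTT\cong gT\cong\mathrm{Id}.$$
Then $e\otimes s\cong e\otimes Ts\cong Ts\cong s$ naturally in $s$, and similarly $s\otimes e\cong s$. So $\mathcal C$ is monoidal with unit $e$, and $u=l_e$.

Let $\tau:T\to\mathrm{Id}$ be the composite of the two unit constraints. Define a natural isomorphism $\gamma:g\to\mathrm{Id}$ by $\gamma_s=h_s\circ g(\tau_s)^{-1}$. By naturality of $\gamma$,
$$h_s=\gamma_s\circ g(\tau_s)=\tau_s\circ\gamma_{Ts}. \tag{7}$$

For a word $s$, let $s^\flat$ be the word obtained by erasing every $g$. Define isomorphisms $\psi_s:s\to s^\flat$ recursively by
$$\psi_x=1,\qquad\psi_e=1,\qquad\psi_{s\otimes t}=\psi_s\otimes\psi_t,\qquad\psi_{g(s)}=\psi_s\circ\gamma_s .$$

We claim that for each 1-cell $\alpha:s\to t$, the morphism $\alpha^\flat=\psi_t\,\alpha\,\psi_s^{-1}$ is a formal composite of associativity and unit constraints from the word $s^\flat$ to the word $t^\flat$. A 1-cell is a tree with exactly one vertex labelled $m_3$, $u$ or $h$, and all others labelled $m_2$, $e$ or $g$. We use induction on the size of the tree, according to the label of its root.

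- If the root is $m_2$, then $\alpha$ is $\beta\otimes1$ or $1\otimes\beta$, and $\alpha^\flat$ is $\beta^\flat\otimes1$ or $1\otimes\beta^\flat$.
- If the root is $g$, then $\alpha=g(\beta)$, and $\alpha^\flat=\beta^\flat$ by naturality of $\gamma$.
- If the root is $m_3$, then $\alpha^\flat$ is an associator, by naturality.
- If the root is $u$, then $\alpha^\flat=l_e$.
- If the root is $h$, then $\alpha=h_t$. By (7), $\alpha^\flat=\psi_t\,\tau_t\,T(\psi_t)^{-1}=\tau_{t^\flat}$.

This proves the claim. Every edge loop in $\mathcal U(n)$ is therefore conjugate in $\mathcal C$ to a formal loop of constraints, which is the identity by the coherence theorem. Hence $\mathcal U(n)$ is simply connected. ∎

## References

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, AMS/IP, 2009.

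[HM] J. Hirsh, J. Millès, *Curved Koszul duality theory*, Math. Ann. 354 (2012).

[JK] A. Joyal, J. Kock, *Coherence for weak units*, arXiv:0907.4553.

[Ko] J. Kock, *Elementary remarks on units in monoidal categories*, arXiv:math/0507349.

[Kr] N. Kraus, *Internal ∞-categorical models of dependent type theory: towards 2LTT eating HoTT*, arXiv:2009.01883.

[L1] V. Lyubashenko, *Homotopy unital $A_\infty$-algebras*, arXiv:1205.6058.

[LM] V. Lyubashenko, O. Manzyuk, *Unital $A_\infty$-categories*, arXiv:0802.2885.

[Lu] J. Lurie, *Higher Algebra*, 2017.

[M1] F. Muro, *Homotopy units in A-infinity algebras*, arXiv:1111.2723.

[M2] F. Muro, *Moduli spaces of algebras over non-symmetric operads*, arXiv:1112.5146.

[MT] F. Muro, A. Tonks, *Unital associahedra*, arXiv:1110.1959.

[Sa] N. Saavedra Rivano, *Catégories tannakiennes*, Lecture Notes in Math. 265, Springer, 1972.

[Ta] H. L. Tanaka, *Unitalities and mapping spaces in $A_\infty$-categories*, arXiv:2407.05532.
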